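\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}

\begin{document}

\title[Fitting domains by levels]{Fitting domains for three-dimensional real flows: a construction by levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an analytic vector field with an isolated singularity at $0\in\R^3$ whose reduction of singularities is non-dicritical, hyperbolic, acyclic, of Morse-Smale type and non-resonant. Alonso-Gonz\'alez and Sanz S\'anchez proved that the origin has a basis of \emph{fitting domains}: neighborhoods whose frontier is tangent to the flow outside finitely many transversal discs, one for each local invariant manifold that leaves the divisor. We give a short proof. A Lyapunov function cuts a neighborhood of the divisor into slabs with at most one singular point each, and the domain is built by a single induction over the slabs.
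\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the trajectories of a real analytic vector field near an isolated singular point of $\R^3$. As a first step towards a three-dimensional version of Poincar\'e's decomposition into sectors, Alonso-Gonz\'alez and Sanz S\'anchez \cite{AS} constructed neighborhoods of the singular point which trajectories can enter or leave only through finitely many discs in prescribed places. Our purpose is to give a short and self-contained proof of their theorem.

The model is a hyperbolic saddle with stable and unstable coordinates $s,u$. The function $|u|^2-|s|^2$ increases along the trajectories. Take a small neighborhood of the stable sphere in a negative level, let it flow up to a positive level, and add the unstable disc. The result is a neighborhood of the saddle with transversal bottom and top and with invariant sides. For a degenerate singularity, Panazzolo's reduction of singularities \cite{Pan} replaces the point by a sphere carrying simpler singularities, and one looks for a similar neighborhood of the whole sphere.

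We therefore work with a triple $(M,D,\LL)$. Here $M$ is a three-dimensional real analytic manifold with boundary and corners, the \emph{divisor} $D=\partial M$ is homeomorphic to $\mathbb S^2$, and $\LL$ is an oriented analytic one-dimensional foliation with $\Sing(\LL)\subset D$. The faces of $M$ are called the \emph{components} of $D$. The hypotheses are the following.
\begin{enumerate}
\item \emph{Non-dicriticalness.} $\LL$ is tangent to each component of $D$.
\item \emph{Hyperbolicity.} Each singular point is hyperbolic.
\item \emph{Acyclicity.} $D$ contains no periodic leaf and no polycycle.
\item \emph{Morse-Smale condition.} If $E$ is a component, no leaf in $E\setminus\partial E$ joins two saddles of $\LL|_E$.
\item \emph{No saddle-resonances.} The eigenvalues along chains of saddles avoid certain relations, recalled in Definition~\ref{def:resonance}.
\end{enumerate}

A singular point is a \emph{tangential saddle} if its stable and unstable manifolds both lie in $D$. Let $H$ be the set of the other singular points. At $p\in H$ exactly one of the two manifolds is not contained in $D$. We denote it by $W(p)$, and call $p$ a \emph{transversal saddle} if $\dim W(p)=2$. A \emph{realization} of $W(p)$ is a compact neighborhood of $p$ in this manifold, contained in the domain of an analytic generator of $\LL$, whose points tend to $p$ along their leaves without leaving it. For $X\subset M$, let $\Fr(X)$ be its frontier in $M$, and let $X^\smallsmile$ be the set of points of $X$ near which $X$ is a union of local leaves.

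\begin{theorem}[{\cite[Theorem 1]{AS}}]\label{th:main}
Suppose that (1)--(5) hold. Fix a realization $W(p)$ for each $p\in H$, a neighborhood $V$ of $D$, and pairwise disjoint neighborhoods $V_p$ of the sets $W(p)\cap V$. Then $D$ has a compact semianalytic neighborhood $U\subset V$, and there are compact semianalytic discs $T_p\subset\Fr(U)\cap V_p$, $p\in H$, such that:
\begin{enumerate}[(i)]
\item $\Fr(U)$ is a piecewise smooth topological surface, and it is the disjoint union of $\Fr(U)^\smallsmile$ and the discs $T_p$.
\item $T_p$ contains $\Fr(U)\cap W(p)$ and lies in a smooth analytic surface of $V_p$ transversal to $\LL$.
\end{enumerate}
\end{theorem}

Such a $U$ is a \emph{fitting domain}. We also prove the more precise version given at the end of \cite{AS}, which describes the leaves along $\partial T_p$ and separates the saturations attached to different transversal saddles (Theorem~\ref{th:main2}). Remarks~\ref{rk:resonance} and~\ref{rk:reading} compare our formulation of condition (5), of the realizations and of that description with the wording of \cite{AS}.

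The only earlier proof we know is the original one. It places chimney-shaped neighborhoods at the singular points, joins them by tubes along a graph in $D$, and covers the faces of the graph by flow-boxes. Adjusting one piece disturbs the others, and most of the work goes into three successive refinement procedures which make all the pieces match.

We cut instead along the levels of a Lyapunov function. The section of $U$ by a level is a union of annuli, so there is no graph and there are no lateral matchings. Passing a transversal saddle $p$ adds or removes a band, which is the disc $T_p$. For this surgery it is enough that the boundary of the annuli cross a few given arcs exactly once. The main point is to put this requirement, \emph{for an arbitrary finite family of admissible arcs}, into the induction hypothesis (Proposition~\ref{pro:stack}). Arcs are pushed forward by the flow, annuli are pulled back, and no piece has to be refined afterwards.

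The ingredients have earlier sources. Building a manifold level by level goes back to Morse theory and to Smale \cite{Sma}, and our blocks are modelled on the isolating blocks of Conley and Easton \cite{CE}. Weights and their transitions are due to Alonso-Gonz\'alez, Camacho and Cano \cite{ACC1,ACC2}; see also \cite{ACR}. From \cite{AS} we take the words ``mark'', ``door'' and ``stain'', and the idea of using (4) and (5) to follow an arc along the divisor. We need only a weak form of that control (Proposition~\ref{pro:marks}). We prove it without weighted blow-ups, by passing to logarithms, as is done for flows on polytopes in \cite{ADP}.

Section~\ref{sec:levels} uses (1)--(3) to define the levels and to describe the flow between them. Section~\ref{sec:marks} uses (4) and (5) to follow arcs from one level to the next. Section~\ref{sec:stacks} contains the induction, and Section~\ref{sec:proof} deduces the theorems.

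\section{Levels of a hyperbolic acyclic foliation}\label{sec:levels}

\subsection{Generalities}
A point of $D$ is a \emph{trace point} if it lies in just one component. The other points of $D$ form the \emph{skeleton}, and those in three components are \emph{corners}. By (1), these sets are unions of leaves. A non-singular leaf in the skeleton is an \emph{edge}. A non-singular leaf of trace points of a component $E$ is a \emph{stable} (resp.\ \emph{unstable}) \emph{separatrix} if it tends to a saddle of $\LL|_E$ in positive (resp.\ negative) time. Thus (4) says that no separatrix is both stable and unstable.

Using a partition of unity, choose a smooth compactly supported vector field $\xi$ which generates $\LL$ near $D$ and is analytic near each singular point. Let $\phi_t$ be its flow.

At a singular point $p$, each component through $p$ has a real normal eigenvalue. If it is positive, the component contains the stable manifold and is transversal to the unstable one; if it is negative, the roles are reversed. So $p\in H$ exactly when these normal eigenvalues have the same sign, and then $W(p)$ is transversal to the components through $p$ and to their intersections.

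The local invariant manifolds are analytic. After extending a chart at $p$ to a neighborhood of $0\in\R^3$, we can therefore choose analytic coordinates $(s,u)$ in which they are $\{u=0\}$ and $\{s=0\}$, and in which
\begin{equation}\label{eq:rates}\tag{2.1}
-C|s|^2\le\xi|s|^2\le-\kappa|s|^2,\qquad \kappa|u|^2\le\xi|u|^2\le C|u|^2
\end{equation}
for constants $0<\kappa<C$. One of the two groups of variables may be absent.

\subsection{A Lyapunov function}

\begin{lemma}\label{lm:lyapunov}
There is a smooth function $f$ on an open neighborhood $N$ of $D$ such that $\xi f>0$ on $N\setminus\Sing(\LL)$, the values of $f$ at the singular points are distinct, and $f=f(p)+|u|^2-|s|^2$ near each singular point $p$.
\end{lemma}

\begin{proof}
By the Poincar\'e-Bendixson theorem for continuous flows on the sphere \cite{Haj}, a limit set in $D$ is a singular point, a periodic leaf, or a union of singular points and leaves joining them. In the last case hyperbolicity forces each of these points to be the origin of one of these leaves, which yields a polycycle. By (3), all limit sets are therefore points, and the singular points can be numbered $p_1,\dots,p_n$ so that every non-singular leaf in $D$ goes from some $p_i$ to some $p_j$ with $i<j$.

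In other words, they form a Morse decomposition of $D$. By the basic property of such decompositions (\cite[Chapter II]{Con}, \cite[Section 3]{Sal}), for $1\le k<n$ the sets
\[
\mathcal R_k=\{a\in D:\omega(a)\in\{p_1,\dots,p_k\}\},\quad
\mathcal A_k=\{a\in D:\alpha(a)\in\{p_{k+1},\dots,p_n\}\}
\]
are a repeller and its dual attractor. That is, they are compact and disjoint; $\phi_t$ tends to $\mathcal A_k$ as $t\to+\infty$, uniformly on compact subsets of $D\setminus\mathcal R_k$; and symmetrically as $t\to-\infty$.

Let $\chi_p$ be bump functions with disjoint supports in the charts above, each equal to $1$ on an open neighborhood of $p$. Let $Q$ be the complement in $D$ of these neighborhoods. Take smooth functions $\psi_k:M\to[0,1]$, equal to $0$ near $\mathcal R_k$ and to $1$ near $\mathcal A_k$, and put
\[
g=\sum_k\int_{-T}^{T}\psi_k\circ\phi_t\,dt,\qquad\text{so that}\qquad
\xi g=\sum_k(\psi_k\circ\phi_T-\psi_k\circ\phi_{-T}).
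\]
The function $g$ is constant near each singular point. For large $T$, every term of $\xi g$ is non-negative on $D$, because $\phi_{2T}$ maps $D\cap\operatorname{supp}\psi_k$ into $\{\psi_k=1\}$. Moreover, at each point of $Q$ some term equals $1$, because the compact set $Q$ is covered by the open sets $D\setminus(\mathcal A_k\cup\mathcal R_k)$.

Hence $f=bg+\sum_p\chi_p\,(|u|^2-|s|^2)$ satisfies $\xi f>0$ on $D\setminus\Sing(\LL)$ for a large constant $b$. Adding small multiples of the $\chi_p$ makes the values $f(p)$ distinct. By \eqref{eq:rates} and continuity, $\xi f>0$ at all non-singular points near $D$.
\end{proof}

\subsection{Slabs and blocks}\label{sec:slabs}
We may take $N$ as small as we wish. Fix small neighborhoods $N_p=\{|s|,|u|<r\}\subset N$ of the singular points, with $r<1$, in which $\xi$ is analytic and $f$ has the above form. Take $\delta<r^2/2$ so small that the intervals $[f(p)-\delta,f(p)+\delta]$ are disjoint, and let $c_0<\dots<c_m$ be their endpoints.

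The \emph{level} $\Delta_j=f^{-1}(c_j)\subset N$ is a smooth surface with corners, transversal to $\LL$. Its boundary $D_j=D\cap\Delta_j$ is a finite union of circles. We have $D_0=D_m=\emptyset$, since the extrema of $f|_D$ are singular points. We give $\Delta_j$ the analytic structure defined by the local analytic first integrals of $\LL$. Inside $N_p$, where $\Delta_j$ is an analytic surface, this is the usual one.

The \emph{slab} $Z_j=f^{-1}[c_{j-1},c_j]$ contains at most one singular point. When a slab $Z$ is fixed, we write $\Delta^-,\Delta^+$ for its lower and upper levels, and $X^\pm=X\cap\Delta^\pm$ for $X\subset M$. If $Z$ contains the singular point $p$, let
\[
\Xi=\{u=0,\ |s|^2\le\delta\}\cup\{s=0,\ |u|^2\le\delta\}\subset N_p.
\]
Otherwise let $\Xi=\emptyset$. Put $\Sigma^\pm=\Xi^\pm$ and $K=(D\cap Z)\cup\Xi$, so that $K^\pm=D^\pm\cup\Sigma^\pm$.

If $Z$ contains no point of $H$, then $K\subset D$. If it contains $p\in H$, let $\Sigma_p$ be the one of $\Sigma^\pm$ that lies in $W(p)$. For small $\delta$ the sets $\Sigma^\pm$ are the links of the invariant manifolds. So, when $W(p)$ is stable, we have the following list.
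\begin{itemize}
\item $\dim W(p)=1$: $\Sigma^-$ is a point outside $D$, and $\Sigma^+$ is a circle of $D^+$.
\item $\dim W(p)=2$: $\Sigma^-$ is an arc which meets $D$ exactly at its ends, these ends lie on stable separatrices, and $\Sigma^+$ consists of two points of $D$.
\item $\dim W(p)=3$: $\Sigma^-$ is a disc and a connected component of $\Delta^-$, and $\Sigma^+=\emptyset$.
\end{itemize}
The unstable case is symmetric.

A \emph{segment} is a compact piece of leaf in $Z$ going from $\Delta^-$ to $\Delta^+$. Let $\Omega$ be the union of $\Xi$ and all segments.

\begin{lemma}\label{lm:slab}
The set $\Omega$ is an open neighborhood of $K$ in $Z$, and the segments define an analytic isomorphism $h:\Omega^-\setminus\Sigma^-\to\Omega^+\setminus\Sigma^+$. If, in a sequence of segments, one point of each tends to $\Xi$ (resp.\ to $K$), then the whole segments do so uniformly.
\end{lemma}

\begin{proof}
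By \eqref{eq:rates}, along a leaf in $N_p$ the function $|u|^\kappa|s|^C$ does not increase and $|u|^C|s|^\kappa$ does not decrease. Put $\pi=|s||u|$. As $|s|,|u|<1$, we get $\pi(a)^C\le\pi(b)^\kappa$ for any two points $a,b$ of such a leaf. In $Z\cap N_p$ we have $\big||u|^2-|s|^2\big|\le\delta$, so for small $\eps$ the sets $\{\pi\le\eps\}$ form a basis of compact neighborhoods of $\Xi$ in $Z$. Thus a leaf through a point of $Z\setminus\Xi$ close to $\Xi$ stays close to $\Xi$, and away from $p$, while it is in $Z$. Since $\xi f$ has a positive lower bound along it, it reaches both levels.

The leaf through a point of $K\setminus\Xi$ lies in $D$ and tends to no singular point within $Z$, so it also reaches both levels. The statement now follows from the flow-box theorem and the compactness of $K$.
\end{proof}

Let $B^+\subset\Omega^+$ be a compact neighborhood of $K^+$ in $\Delta^+$. The \emph{block} $B$ with top $B^+$ is the union of $\Xi$ and the segments ending in $B^+$. By Lemma~\ref{lm:slab}, it is a compact neighborhood of $K$ in $Z$, and it shrinks to $K$ when $B^+$ shrinks to $K^+$. Its frontier in $Z$ is the union of the segments ending in $\Fr(B^+)$. Here and below, the frontier and the interior of a subset of a level are taken in that level.

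\section{Marks in Morse-Smale non-resonant foliations}\label{sec:marks}

\subsection{Marks and slopes}

\begin{definition}
A \emph{mark} in $\Delta_j$ is an injective continuous path $\g:[0,1]\to\Delta_j$ whose \emph{base} $\g(0)$ lies in $D$ and whose restriction to $(0,1]$ is an analytic immersion into $\Delta_j\setminus D$. A \emph{system} is a finite family of marks which are pairwise disjoint outside $D$.
\end{definition}

Let $\sigma\subset E\cap E'$ be an edge. A \emph{slope} on $\sigma$ is a number $\rho>0$ relative to $E$, identified with $1/\rho$ relative to $E'$. Let $z$ and $y$ be non-negative local equations of $E$ and $E'$ at a point of $\sigma$. A mark based at that point \emph{has slope} $\rho$ relative to $E$ if $\log z/\log y\to\rho$ along it. This does not depend on the equations, and so it is preserved by the flow along $\sigma$.

\subsection{Saddle-resonance}
For a saddle $p$, let $W^1_p$ and $W^2_p$ be its invariant manifolds of dimensions one and two. Let $S'$ be the set of saddles for which $W^1_p$ lies in the skeleton. At $p\in S'$ take coordinates, which we may assume defined and bounded on $N_p$, such that $W^2_p=\{x_1=0\}$ and the components containing $W^1_p$ are $\{x_2=0\}$ and $\{x_3=0\}$. The three planes are invariant, so
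\begin{equation}\label{eq:log}\tag{3.1}
\xi x_i=x_i\,(\lambda_i+O(|x|)),\qquad \lambda_1\lambda_2<0<\lambda_2\lambda_3 .
\end{equation}
Measure slopes relative to $\{x_3=0\}$. The \emph{weight} of $p$ is the slope $\lambda_3/\lambda_2$ on the $x_1$-axis. If $p$ is a corner, the \emph{transition} at $p$ pairs the slopes $\rho>\lambda_3/\lambda_2$ on the $x_1$-axis with the slopes $\tilde\rho>0$ on the $x_2$-axis, by the rule
\begin{equation}\label{eq:transition}\tag{3.2}
\lambda_1\tilde\rho+\lambda_2\rho=\lambda_3 .
\end{equation}
Exchanging the indices $2$ and $3$ gives the transition between the $x_1$-axis and the $x_3$-axis.

\begin{definition}\label{def:resonance}
A slope on an edge $\sigma$ is \emph{inherited} if there is an oriented path of edges $\sigma_0,\dots,\sigma_k=\sigma$, with $k\ge0$, such that $\sigma_0$ leaves a point $p\in S'$ along $W^1_p$ and the transitions at the intermediate corners carry the weight of $p$ to the given slope. Condition (5) says that, on an edge arriving at a point $q\in S'$ along $W^1_q$, the weight of $q$ is never inherited.
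\end{definition}

\begin{remark}\label{rk:resonance}
These are the weights and transitions of \cite[Section 3]{AS}, where the paths are called multiple saddle connections. The definition given there also asks that the two ends of each edge be saddles of one and the same component. The proof of the main theorem of that section, however, applies non-resonance to all the paths above, and we understand (5) in this sense.
\end{remark}

\subsection{Transition of admissible marks}

\begin{definition}
A mark is \emph{admissible} if its base is a trace point lying on no stable separatrix, or if it is based on an edge and has an inherited slope.
\end{definition}

By (4), every mark based on an unstable separatrix is admissible.

\begin{proposition}\label{pro:marks}
Fix a slab, and let $\g:[0,1]\to\Omega^-$ be one of the following:
\begin{enumerate}[(a)]
\item a sufficiently short admissible mark, whose base does not tend within the slab to an attractor of $\LL|_D$;
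\item an embedded analytic arc in $\Omega^-\setminus D$ meeting $\Sigma^-$ exactly at $\g(0)$, in the case where $\Sigma^-=\Sigma_p$ for a transversal saddle $p$.
\end{enumerate}
Then $h\circ\g$ is defined on $(0,1]$ and extends to an admissible mark $h(\g)$ in $\Delta^+$.
\end{proposition}

\begin{proof}
Put $a=\g(0)$. If $a\notin\Sigma^-$, then $h$ is a diffeomorphism near $a$ preserving the leaves and the components, and we are done. Suppose that $a\in\Sigma^-$, and let $p$ be the singular point of the slab. In case (a), the list in Section~\ref{sec:slabs} shows that $\Sigma^-\subset D$. In both cases it shows that $p$ is a saddle with $W^1_p\subset D$. So $h(\g(t))$ is defined for $t>0$, and it tends to $\Sigma^+$ as $t\to0$ by Lemma~\ref{lm:slab}.

Suppose that $p\notin S'$. Then the branches of $W^1_p$ are separatrices. Since $a$ lies on no stable separatrix, $W^1_p$ is the unstable manifold. Hence $\Sigma^+$ is finite, and $h\circ\g$ converges to a point of an unstable separatrix.

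Suppose that $p\in S'$. Put $\ell=(-\log|x_i|)_{i=1,2,3}$ and $\lambda=(\lambda_1,\lambda_2,\lambda_3)$. The time $T$ from $\g(t)$ to $h(\g(t))$ tends to infinity as $t\to0$. The part of it spent outside any given neighborhood of $p$ is bounded, because $\xi f$ has a positive lower bound there. Integrating \eqref{eq:log}, we get
\begin{equation}\label{eq:affine}\tag{3.3}
\ell(h(\g(t)))=\ell(\g(t))-T\lambda+o(T).
\end{equation}
If $a$ lies on a coordinate axis, then it lies on an edge, since it is on no stable separatrix; so $\g$ has an inherited slope. Whether or not $a$ lies on an axis, it follows that $\ell(\g(t))/\nu$, where $\nu=|\ell(\g(t))|\to\infty$, has a limit $v$, and that $v_i>0$ exactly when $x_i(a)=0$.

On $\Sigma^+$ the unstable coordinates do not all vanish, so $\min_{\lambda_i>0}\ell_i(h(\g(t)))$ is bounded. Dividing \eqref{eq:affine} by $\nu$, we deduce
\[
T/\nu\to\theta:=\min_{\lambda_i>0}v_i/\lambda_i,\qquad \ell(h(\g(t)))/\nu\to v':=v-\theta\lambda .
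\]
Up to positive factors and to the exchange of $x_2$ and $x_3$, there are three cases:
\[
\begin{array}{lll}
\lambda_1>0,&v=(1,0,0),&v'=(0,1,\lambda_3/\lambda_2);\\
\lambda_1>0,&v=(1,0,\tilde\rho),&v'=(0,1,\rho);\\
\lambda_1<0,&v=(0,1,\rho)\text{ with }\rho>\lambda_3/\lambda_2,\quad&v'=(1,0,\tilde\rho).
\end{array}
\]
Here $\rho$ and $\tilde\rho$ are related by \eqref{eq:transition}, and in the last line $\rho=\lambda_3/\lambda_2$ is excluded by (5). In each case exactly one entry of $v'$ vanishes, so $h\circ\g$ converges to a point of $\Sigma^+$ on the corresponding axis. If this point lies on an edge, the table shows that $h(\g)$ has an inherited slope. Otherwise it lies on an unstable separatrix.
\end{proof}

\section{Stacks of blocks from collars}\label{sec:stacks}

\subsection{Collars and doors}
A curve in a level is \emph{piecewise analytic} if it is a finite union of compact regular analytic arcs.

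\begin{definition}
A \emph{collar} of a compact set $X\subset\Delta_j$ is a compact neighborhood $A$ of $X$ in $\Delta_j$ such that $\Fr(A)$ is a finite disjoint union of piecewise analytic Jordan curves in $\Delta_j\setminus D$, and $A\setminus X$ is homeomorphic to $\Fr(A)\times(0,1]$, with $\Fr(A)$ at height $1$. It is \emph{adapted} to a mark $\g$ if, for some $t\in(0,1)$, we have $\g([0,t))\subset\Int A$ and $\g((t,1])\cap A=\emptyset$.
\end{definition}

A collar of $D_j$ is a union of annuli, one along each circle, and a collar of a point outside $D$ is a disc. For a block $B$, the map $h$ takes $B^-\setminus K^-$ onto $B^+\setminus K^+$. So $B^-$ is a collar of $K^-$ if and only if $B^+$ is a collar of $K^+$, and it is adapted to $\g$ if and only if $B^+$ is adapted to $h(\g)$.

\begin{definition}\label{def:door}
Let $p\in H$ with $\Sigma_p\subset\Delta_j$, and let $A$ be a collar of $D_j$. A \emph{door} for $A$ is a closed disc $T\subset\Delta_j\setminus D$ with piecewise analytic boundary such that $A\cup T$ is a collar of $D_j\cup\Sigma_p$ and:
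\begin{itemize}
\item if $\dim W(p)=1$, then $T\cap A=\emptyset$ and $\Sigma_p\subset\Int T$;
\item if $\dim W(p)=2$, then $T\cap A$ consists of two disjoint arcs $L^1_p,L^2_p$ of $\partial T$, and $I_p=T\cap\Sigma_p$ is an arc running through $\Int T$ from an inner point of $L^1_p$ to an inner point of $L^2_p$;
\item if $\dim W(p)=3$, then $T=\overline{\Sigma_p\setminus A}$, so that $T\cap A=\partial T$.
\end{itemize}
\end{definition}

We need three facts of plane topology.

\begin{lemma}\label{lm:plane}
In (b) and (c), let $p$ be a transversal saddle with $\Sigma_p\subset\Delta_j$.
\begin{enumerate}[(a)]
\item Given a system of marks based on a circle of $D_j$, this circle has arbitrarily small collars adapted to all of them.
\item Let $A$ be a collar of $D_j$ such that $I=\overline{\Sigma_p\setminus A}$ is an arc and $\Fr(A)$ meets $\Sigma_p$ only at the ends of $I$. Then every neighborhood of $I$ contains a door for $A$.
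\item Let $A'$ be a collar of $D_j\cup\Sigma_p$. Let $L^1,L^2\subset A'\setminus D$ be disjoint analytic arcs, each meeting $\Fr(A')$ exactly at its ends and meeting $\Sigma_p$ transversally at one point. Then they divide $A'$ into a collar $A$ of $D_j$ and a door for $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Add marks, if necessary, to have at least two. Collapse the circle to a point $o$. An annular neighborhood of the circle becomes a plane, and the shortened marks become arcs which meet only at $o$. By the Schoenflies theorem for finite graphs \cite[Chapter 10]{Moi}, a homeomorphism of the plane makes them straight near $o$. So $o$ has arbitrarily small disc neighborhoods which the marks divide into sectors. In such a disc choose a point other than $o$ on each mark, and join consecutive points by a simple piecewise analytic arc through the open sector between them. The resulting Jordan curve bounds the required collar.

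(b) Take analytic coordinates $(w,v)$ along $I$ with $\Sigma_p=\{v=0\}$. At an end of $I$, the arc $\Sigma_p$ passes from the interior of $A$ to its exterior, so the two branches of $\Fr(A)$ lie on opposite sides of $\Sigma_p$. They are analytic, so $v$ is strictly monotone on each of them near that end. Hence, near the two ends, $\Fr(A)$ consists of graphs $w=w_1(v)$ and $w=w_2(v)$, with $w_1<w_2$. Put $T=\{|v|\le\eps,\ w_1(v)\le w\le w_2(v)\}$ for small $\eps$.

To see that $A\cup T$ is a collar, cut $A$ and $T$ along $\Sigma_p$. Apart from untouched annuli, the pieces are rectangles. Each has its bottom in $D_j\cup\Sigma_p$, its top in $\Fr(A\cup T)$, and halves of the two arcs of $A\cap T$ as lateral sides. Glued along the lateral sides, they close up into annuli.

(c) Cutting $A'$ along $\Sigma_p$ gives a union of annuli, in which the four halves of $L^1,L^2$ are disjoint arcs joining opposite boundary circles. Cutting along these gives four rectangles, apart from untouched annuli. Two of them rest on the part of $\Sigma_p$ between $L^1$ and $L^2$, and together form the door. Each of the other two has on its boundary an arc of $D_j$ flanked by two arcs of $\Sigma_p$. Take the former as its bottom and the latter as its lateral sides. Glued back along the lateral sides, these rectangles close up into annuli along $D_j$.
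\end{proof}

\subsection{Obtaining stacks}

\begin{definition}
A \emph{stack on $\Delta_j$} consists of collars $A_i$ of $D_i$, for $j\le i\le m$, and blocks $B_i\subset Z_i$, for $j<i\le m$, such that $B_i^-=A_{i-1}$ and $B_i^+=A_i$, with one exception: if $Z_i$ contains $p\in H$, then the end of $B_i$ containing $\Sigma_p$ is the union of the corresponding collar and a door $T_p\subset N_p$ for it.
\end{definition}

The next two notions are needed only for the last item of Theorem~\ref{th:main2}. For a transversal saddle $p$ above $\Delta_j$, put $X_p=L^1_p\cup L^2_p\cup(\Sigma_p\setminus D)$. The stack is \emph{separated} if no connected piece of leaf in $\bigcup B_i$ meets two different sets $X_p$. Its \emph{stain} is the set of points of $A_j$ joined to some $X_p$ by such a piece of leaf.

\begin{proposition}\label{pro:stack}
Let $\GG$ be a system of admissible marks in $\Delta_j$, and let $G$ be an open neighborhood of $D_j$ in $\Delta_j$. There is a stack on $\Delta_j$ such that $A_j$ is contained in $G$ and adapted to every mark of $\GG$.

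Moreover, it can be chosen separated, with a stain which is closed in $A_j\setminus D$ and disjoint from the marks of $\GG$.
\end{proposition}

\begin{proof}
We use descending induction on $j$. For $j=m$, take $A_m=\emptyset$. For $j<m$, consider the slab $Z$ with $\Delta^-=\Delta_j$. We may shorten the marks at will, since the discarded parts can be removed from $G$. Set aside the marks whose base tends within $Z$ to an attractor of $\LL|_D$. By Proposition~\ref{pro:marks}, the images of the others form a system $\GG^+$ of admissible marks in $\Delta^+$.

In each case below we apply the induction hypothesis once, to a system containing $\GG^+$. It gives a stack on $\Delta^+$ whose lowest collar $A^+$ is as small as we wish. We must add a block $B\subset Z$ and a collar $A^-=A_j$.

\smallskip
\emph{Case 1: $Z$ contains no point of $H$.} Then $K^\pm=D^\pm$. Take $B^+=A^+$ and $A^-=B^-$. This collar is adapted to $\GG$, and it lies in $G$ if $A^+$ is small.

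\smallskip
\emph{Case 2: $Z$ contains $p\in H$ with $\dim W(p)\in\{1,3\}$.} Then $\Xi$ is a connected component of $K$, and the rest of $K$ is treated as in Case 1. The disc $\Xi\cap D$ is bounded by a circle of $D^-$ or of $D^+$. We take a small collar $A_*$ of this circle as follows. If the circle is in $D^-$, we choose $A_*$ adapted to the marks set aside, by Lemma~\ref{lm:plane}(a), and include it in $A^-$. If it is in $D^+$, then $A_*$ is the corresponding component of $A^+$.

If $\dim W(p)=3$, the component of $B$ containing $p$ is $\Xi$ itself, and $T_p=\overline{\Sigma_p\setminus A_*}$. If $\dim W(p)=1$, this component is the union of $\Xi$ and the segments meeting $A_*$. Its other end is a collar of the point $\Sigma_p$, hence a disc, and we take it as $T_p$.

\smallskip
\emph{Case 3: $Z$ contains a transversal saddle $p$ with $W(p)$ unstable.} The ends of the arc $\Sigma^+$ lie on unstable separatrices, so two short end pieces of $\Sigma^+$ are admissible marks. The marks of $\GG^+$ meet $\Sigma^+$ at most at their bases. Apply the induction hypothesis to $\GG^+$ together with these two marks, with $A^+$ so small that it misses the rest of $\Sigma^+$.

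Lemma~\ref{lm:plane}(b) gives a door $T_p$ so close to $\overline{\Sigma^+\setminus A^+}$ that it misses the marks of $\GG^+$. Take $B^+=A^+\cup T_p$. This collar of $K^+$ is adapted to $\GG^+$ and as small as we wish. Since $K^-=D^-$, we can take $A^-=B^-$.

\smallskip
\emph{Case 4: $Z$ contains a transversal saddle $p$ with $W(p)$ stable.} The ends of the arc $\Sigma^-$ lie on stable separatrices, so the shortened marks of $\GG$ do not meet $\Sigma^-$. Choose a compact arc $I\subset\Sigma^-\setminus D$ with $\overline{\Sigma^-\setminus I}\subset G$. In analytic coordinates along $I$, take a rectangle $R=I\times[-\eps,\eps]\subset\Omega^-\cap N_p$, with $R\cap\Sigma^-=I\times\{0\}$, which misses $D$ and the marks of $\GG$. Its short sides $\partial I\times[-\eps,\eps]$ consist of four arcs issuing from $\Sigma^-$. By Proposition~\ref{pro:marks}(b), their images are admissible marks. Apply the induction hypothesis to $\GG^+$ together with these four marks. Since $K^+=D^+$, we can take $B^+=A^+$.

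If $A^+$ is small, the collar $B^-$ of $K^-$ lies in $G\cup\Int R$ and misses the long sides of $R$. Since $A^+$ is adapted to the four new marks, the short sides meet $B^-$ in two arcs as in Lemma~\ref{lm:plane}(c). These arcs divide $B^-$ into the door $T_p=B^-\cap R$ and the collar $A^-=B^-\setminus\Int R\subset G$. As $R$ misses the marks of $\GG$, the collar $A^-$ is adapted to them, like $B^-$.

\smallskip
This proves the first assertion. For the second, let $Y^+$ be the stain of the stack on $\Delta^+$. In Case 3, $Y^+$ misses the two new marks and hence $\Sigma^+$. Since $Y^+$ is closed in $A^+\setminus D$, we can choose $T_p$ disjoint from it. In Case 4, a leaf through $X_p$ either tends to $p$ or reaches $A^+$ on one of the four new marks, hence outside $Y^+$. So the new stack is separated in all cases.

Its stain is the part in $A^-$ of the following set: $h^{-1}(Y^+)$ in Cases 1 and 2, $h^{-1}(Y^+\cup X_p)$ in Case 3, and $h^{-1}(Y^+)\cup X_p$ in Case 4. It misses the marks of $\GG$ by construction. It is closed in $A^-\setminus K^-$ by the continuity of $h$. It can accumulate on $A^-\cap\Sigma^-\setminus D$ only in Case 4, where it contains this set. Hence it is closed in $A^-\setminus D$.
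\end{proof}

\section{Fitting domains. Proof of the Main Theorem}\label{sec:proof}

We first prove the precise form of the theorem, for small realizations. Following \cite{AS}, the \emph{type} of a point of $\Fr(U)$ is a pair of letters recording whether its leaf lies in the interior (i), the exterior (e) or the frontier (t) of $U$, just before and just after the point. For $X\subset U$, let $\Sat_U(X)$ be the union of the connected pieces of leaves in $U$ which meet $X$.

\begin{theorem}\label{th:main2}
Suppose that (1)--(5) hold. Let $V$ be a neighborhood of $D$, and let $V_p$ be pairwise disjoint neighborhoods of the points $p\in H$. There are realizations $W(p)\subset V_p$, a compact semianalytic neighborhood $U\subset V$ of $D$, and compact semianalytic discs $T_p\subset\Fr(U)\cap V_p$ satisfying (i) and (ii) of Theorem~\ref{th:main} and the following.
\begin{enumerate}
\item[(iii)] Let $W(p)$ be stable; otherwise reverse all types. The inner points of $T_p$ have type e-i. Moreover:
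\begin{itemize}
\item If $\dim W(p)=1$, then $T_p\cap W(p)$ is an inner point of $T_p$, and $\partial T_p$ has type e-t.
\item If $\dim W(p)=2$, then $\partial T_p$ contains two disjoint closed arcs $L^1_p,L^2_p$. Their four ends have type t-t, their inner points have type t-i, and the rest of $\partial T_p$ has type e-t. The set $I_p=T_p\cap W(p)$ is an arc running through the interior of $T_p$ between inner points of $L^1_p$ and $L^2_p$.
\item If $\dim W(p)=3$, then $T_p\subset W(p)$, and $\partial T_p$ has type t-i.
\end{itemize}
\item[(iv)] The sets $\Sat_U(W(p))$, $\Sat_U(L^1_p\setminus I_p)$ and $\Sat_U(L^2_p\setminus I_p)$, where $p$ runs over the transversal saddles, are pairwise disjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $N\subset V$ and $N_p\subset V_p$, and let $W(p)$ be the ball of radius $\sqrt\delta$ in the corresponding invariant manifold. Proposition~\ref{pro:stack}, with $j=0$ and $\GG=G=\emptyset$, gives a separated stack with $A_0=A_m=\emptyset$. The union $U$ of its blocks is a compact neighborhood of $D$ contained in $V$.

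Consecutive blocks have a common end, except for the doors. So, near a point of $\Fr(U)$ lying on no door, $U$ is given in an analytic flow-box by the product of an interval and a plane region with piecewise analytic boundary. There $U$ is semianalytic and $\Fr(U)$ is a locally invariant, piecewise smooth surface.

Consider a door $T_p$ for a collar $A$, say with $W(p)$ stable. It lies in the transversal analytic surface $N_p\cap\{f=f(p)-\delta\}$. In an analytic flow-box over this surface, with time coordinate $t$, we have
\begin{equation}\label{eq:model}\tag{5.1}
U=\big(A\times\{t\le0\}\big)\cup\big((A\cup T_p)\times\{t\ge0\}\big).
\end{equation}
This set is semianalytic, and its frontier is
\[
\big(\Fr(A)\times\{t\le0\}\big)\cup\big(T_p\times\{0\}\big)\cup\big(\Fr(A\cup T_p)\times\{t\ge0\}\big).
\]
These three surfaces are glued two at a time along their boundaries, except at the ends of $L^1_p,L^2_p$, where all three meet like the faces at a vertex of a cube. So $\Fr(U)$ is a piecewise smooth surface here too.

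The assertions in (iii) are read off from \eqref{eq:model} and Definition~\ref{def:door}. Every point of $T_p$ is a limit of points of type e-i, so it is not in $\Fr(U)^\smallsmile$. This gives (i). The block containing $p$ is a neighborhood of $W(p)$ in its slab, and $\Sigma_p\setminus T_p\subset\Int A$. Hence $W(p)\setminus T_p$ lies in the interior of $U$, which gives (ii).

Inside $D$, the sets in (iv) reduce to the points $p$ and the separatrices along $W(p)$, and these are disjoint by condition (4). Outside $D$, they are the saturations of the three disjoint parts $\Sigma_p\setminus D$, $L^1_p\setminus I_p$, $L^2_p\setminus I_p$ of $X_p$. For different $p$ they are disjoint because the stack is separated. For the same $p$ they are disjoint because a connected piece of leaf in $U$ meets a level at most once.
\end{proof}

For realizations fixed in advance, we slide each door along the leaves until its boundary has left $W(p)$.

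\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $V$ and the $V_p$ are open and that $N\subset V$. Let $V'_p$ be the intersection of $N\cap V_p$ with the domain of an analytic generator defined around $W(p)$. Construct $U$ as above, with $N_p\subset V'_p$ so small that in it $W(p)$ coincides with the local invariant manifold. Only the inclusion $\Fr(U)\cap W(p)\subset T_p$ is missing. Note that $W(p)\cap U\subset V'_p$, so $W(p)$ meets no other door. Note also that a leaf in $\Fr(U)$ stays there until it meets a door, and that this happens in finite time, since $\xi f>0$ on the compact set $\Fr(U)$.

Let $W(p)$ be stable, and let $\varphi_t$ be the flow of the analytic generator. For $a\in T_p$, call $t>0$ \emph{suitable} if $\varphi_{[-t,0]}(a)\subset V'_p$ and, in case $a\in\partial T_p$, also $\varphi_{-t}(a)\notin W(p)$. This condition is open in $(a,t)$. The suitable times for $a$ form an interval, because $W(p)$ is positively invariant. This interval is not empty. Indeed, if $a\notin\partial T_p\cap W(p)$, any small $t$ is suitable. If $a\in\partial T_p\cap W(p)$, then $a$ has type t-i, and its negative leaf runs in $\Fr(U)$ up to another door. It leaves $W(p)$ on the way, and any time just after that is suitable.

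A partition of unity and the Weierstrass approximation theorem now give a polynomial $\tau$ in the coordinates of $N_p$ such that $\tau(a)$ is suitable for every $a\in T_p$. Since $f$ increases along the leaves, the arcs $\varphi_{[-\tau(a),0]}(a)$ are disjoint, and they lie in an analytic flow-box contained in $V'_p$. This box meets no other door, so \eqref{eq:model} holds throughout it. Add these arcs to $U$. The effect is to replace $t$ by $t+\tau$ in \eqref{eq:model}. The new door $T'_p=\{\varphi_{-\tau(a)}(a):a\in T_p\}$ therefore lies in a transversal analytic surface of $V_p$, semianalyticity and (i) are preserved, and $\partial T'_p\cap W(p)=\emptyset$.

Do this for every $p\in H$, reversing time if $W(p)$ is unstable. The changes take place in the disjoint sets $V'_p$, and they give a domain $U'\subset V$. Suppose that $b\in\Fr(U')\cap W(p)$ is not in $T'_p$. Its leaf tends to the interior point $p$ within $W(p)$. So it leaves $\Fr(U')$ through the boundary of a door, at a point of $W(p)$. That door can only be $T'_p$, whose boundary misses $W(p)$. This contradiction proves (ii) for $U'$ and the discs $T'_p$.
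\end{proof}

\begin{remark}\label{rk:reading}
The word ``realization'' is not defined in \cite{AS}. Some restriction is necessary if $W(p)$ is fixed in advance: for a sink with $W(p)=V_p$ open, item (ii) would make the disc $T_p$ open and closed in the surface $\Fr(U)$. If arbitrary representatives are allowed and may be shrunk, Theorem~\ref{th:main2} applies directly.

For $\dim W(p)=3$, the final statement of \cite{AS} gives the type e-i on $\partial T_p$. It should be t-i, as above. Indeed, a point of $\partial T_p$ is a limit of points of $\Fr(U)^\smallsmile$, so one half of its local leaf lies in $\Fr(U)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADP} {\sc Alishah, H.\,N.; Duarte, P.; Peixe, T.} \emph{Asymptotic Poincar\'e maps along the edges of polytopes}. arXiv:1411.6227.

\bibitem{ACC1} {\sc Alonso-Gonz\'alez, C.; Camacho, M.\,I.; Cano, F.} \emph{Topological classification of multiple saddle connections}. Discrete Contin. Dyn. Syst. \textbf{15} (2006).

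\bibitem{ACC2} {\sc Alonso-Gonz\'alez, C.; Camacho, M.\,I.; Cano, F.} \emph{Topological invariants for singularities of real vector fields in dimension three}. Discrete Contin. Dyn. Syst. \textbf{20} (2008).

\bibitem{ACR} {\sc Alonso-Gonz\'alez, C.; Cano, F.; Rosas, R.} \emph{Infinitesimal Poincar\'e-Bendixson problem in dimension three}. Int. Math. Res. Not. (2014), 5994--6019; arXiv:1212.2134.

\bibitem{AS} {\sc Alonso-Gonz\'alez, C.; Sanz S\'anchez, F.} \emph{Stratification of three-dimensional real flows I: Fitting domains}. J. Differential Equations \textbf{361} (2023), 40--96. We refer to the version arXiv:2207.01662.

\bibitem{Con} {\sc Conley, C.} \emph{Isolated invariant sets and the Morse index}. CBMS Regional Conference Series in Mathematics 38, AMS, 1978.

\bibitem{CE} {\sc Conley, C.; Easton, R.} \emph{Isolated invariant sets and isolating blocks}. Trans. Amer. Math. Soc. \textbf{158} (1971), 35--61.

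\bibitem{Haj} {\sc H\'ajek, O.} \emph{Dynamical systems in the plane}. Academic Press, 1968.

\bibitem{Moi} {\sc Moise, E.\,E.} \emph{Geometric topology in dimensions 2 and 3}. Graduate Texts in Mathematics 47, Springer, 1977.

\bibitem{Pan} {\sc Panazzolo, D.} \emph{Resolution of singularities of real-analytic vector fields in dimension three}. Acta Math. \textbf{197} (2006), 167--289.

\bibitem{Sal} {\sc Salamon, D.} \emph{Connected simple systems and the Conley index of isolated invariant sets}. Trans. Amer. Math. Soc. \textbf{291} (1985), 1--41.

\bibitem{Sma} {\sc Smale, S.} \emph{On gradient dynamical systems}. Ann. of Math. \textbf{74} (1961), 199--206.

\end{thebibliography}
\end{document}
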